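\documentclass{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\aca}{\mathcal A}
\newcommand*{\pp}{\mathcal P}
\newcommand*{\qq}{\mathcal Q}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\cc}{\mathcal C}
\newcommand*{\dz}[1]{\mathcal D(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\db}{\bar\partial}
\newcommand*{\E}{\mathrm e}
\newcommand*{\D}{\,\mathrm d}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Unbounded cyclic subnormal operators]{Unbounded cyclic subnormal operators and a Riesz criterion for the complex moment problem}
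\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An unbounded cyclic operator satisfying the Halmos--Bram condition is shown to be subnormal unless it is multiplication by $z$ in a Hilbert space of entire functions of convergence class of order one. This growth threshold is sharp. The logarithmic determinacy criterion of M.~Riesz is carried over from the line to the plane, where it gives both existence and uniqueness of a representing measure and contains the criteria of Hamburger and Carleman. In particular, a positive definite double sequence is a determinate complex moment sequence whenever the series $\sum_n|P_n(\lambda)|^2$ of its holomorphic orthonormal polynomials diverges at one point. Thomson's structure theorem is extended to every cyclic subnormal operator whose adjoint has point spectrum different from $\cbb$.
\end{abstract}
\maketitle

\section{Introduction}
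Three facts are basic to the theory of bounded subnormal operators. Subnormality is equivalent to the positivity condition of Halmos and Bram \cite{hal,bram}. The minimal normal extension is unique. Cyclic subnormal operators are described by Thomson's theorem \cite{tho}. For unbounded operators the first fact fails \cite{cod}, even in the cyclic case \cite{bcj,sch}. The second fails already for Jacobi matrices, and the third assumes compact support. One would therefore like to know which unbounded operators are responsible for the failures. Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel \cite{bjjs} studied this for weighted shifts on directed trees. They found that a classical positivity test for subnormality remains valid when certain moment sequences are determinate, and in particular when the basic vectors are quasi-analytic. We take up the question for arbitrary cyclic operators.

For a cyclic operator $S$ with cyclic vector $e$, the Halmos--Bram condition says that the sequence $\gamma_{m,n}=\is{S^me}{S^ne}$ is positive definite, and subnormality says that it is a complex moment sequence. Let $P_0,P_1,\ldots$ be the orthonormal polynomials in the single variable $z$, and put
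\[
K(\lambda)=\sum_{n}|P_n(\lambda)|^2,\qquad K^*(r)=\sup_{|\lambda|\le r}K(\lambda).
\]
On the real line $K$ decides everything. By theorems of Hamburger and M.~Riesz, the moment problem is indeterminate exactly when $K$ is finite everywhere, and exactly when $\int_\rbb\log^+K(t)\,(1+t^2)^{-1}\D t<\infty$ (see \cite{rie,akh}). The known criteria in the plane are of a different nature. They restrict the growth of the moments \cite{nus,ss1}, or require selfadjointness or density properties involving polynomials in both real variables \cite{esk,fug,mar}, or ask for positive definite extensions to larger semigroups \cite{ss2,pv}, or test the sequence on all nonnegative polynomials \cite{hav,css,kp}. We refer to \cite{ps} for a survey. To our knowledge, no Hamburger or Riesz criterion in terms of $K$ has been available in the plane.

Our main result, Theorem \ref{main}, supplies one. A positive definite sequence has a representing measure whenever
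\[
\int_1^\infty\frac{\log^+K^*(r)}{r^2}\D r=\infty .
\]
It has exactly one whenever Riesz's integral of $\log^+K$ diverges along every straight line. Infinite values of $K$ are allowed, and the second hypothesis holds as soon as $K(\lambda)=\infty$ at a single point. It also holds under Carleman's condition, and whenever $K$ is not of minimal exponential type (Corollary \ref{tests}). No smaller rate of growth of $K$ suffices for either conclusion (Proposition \ref{sharp}).

In terms of operators, the Halmos--Bram theorem and the uniqueness of the minimal normal extension can fail for a cyclic operator only if it is multiplication by $z$ in a space of entire functions of minimal exponential type. In particular, both hold if the operator has dense range, or a nonempty resolvent set, or a nonempty approximate point spectrum (Theorem \ref{cyclic}). For operators which are not cyclic, we obtain an extension of the Stochel--Szafraniec theorem on quasi-analytic vectors \cite{ss1} (Theorem \ref{vectors}).

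Outside spaces of entire functions the third fact survives as well. Theorem \ref{structure} extends Thomson's decomposition to measures with unbounded support. Its proof reduces the problem to Thomson's theorem, which is used nowhere else in the paper. For another recent extension of that theorem, to compactly supported measures on Stein curves, see \cite{put2}.

The proof of the main theorem rests on one observation. If a factor $z-a$ of a holomorphic polynomial is replaced by $\bar z-\bar a$, then the modulus, and hence every relevant norm, is unchanged. (This resembles the reflection of zeros in de Branges' theory \cite{db}.) When $K$ grows fast, there are polynomials close to $1$ with many distant zeros. Reflecting these zeros one at a time imitates the unitary group generated by a real coordinate, and forces that coordinate to be essentially selfadjoint. The passage from there to a measure goes back to Eskin, Nussbaum and Marshall \cite{esk,nus,mar}. A borderline case is treated with an integral formula modelled on Putinar's work on hyponormal operators \cite{put1}.

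Our conditions are sufficient and sharp in terms of growth, but they are not necessary. We do not classify the exceptional spaces of entire functions (see Remark \ref{limits}).

\section{Preliminaries}
\subsection{Notation and terminology}
We write $z=x+iy$ and regard members of $\aca=\cbb[z,\bar z]$ and $\pp=\cbb[z]$ as functions on $\cbb$. We set $D_r=\{|z|\le r\}$, $\tbb=\{|z|=1\}$ and $M_r(p)=\max_{D_r}|p|$. Area measure is denoted by $A$. The letters $C$ and $c$ stand for positive constants that do not depend on the polynomial being estimated.

A densely defined operator $N$ is \emph{formally normal} if $\dz N\subseteq\dz{N^*}$ and $\|N^*f\|=\|Nf\|$ on $\dz N$. It is \emph{normal} if also $\dz N=\dz{N^*}$. A densely defined operator $S$ in $\hh$ is \emph{subnormal} if it has a normal extension in a Hilbert space containing $\hh$. Such an extension is \emph{minimal} if no proper reducing subspace contains $\hh$. Uniqueness of minimal extensions is understood up to unitary equivalence fixing $\hh$.

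As in \cite{bjjs}, a densely defined $S$ is \emph{cyclic} with cyclic vector $e\neq0$ if $e\in\bigcap_n\dz{S^n}$ and $\pp(S)e$ is a core of $S$. We say that $S$ satisfies the \emph{Halmos--Bram condition} on an invariant subspace $\mathcal E\subseteq\dz S$ if
\[
\sum_{j,k=0}^n\is{S^jf_k}{S^kf_j}\ge0,\qquad f_0,\ldots,f_n\in\mathcal E,\ n\ge0 .
\]
The next fact is well known (cf.\ \cite{ss1}).

\begin{lem}\label{reduce}
If a formally normal operator $M$ extends a normal operator $M_0$ acting in a closed subspace $\kk_0$, then $\kk_0$ reduces $M$.
\end{lem}
\begin{proof}
Let $P$ be the projection onto $\kk_0$ and let $f\in\dz{M_0}$. Then $PM^*f=M_0^*f$ and $\|M^*f\|=\|Mf\|=\|M_0^*f\|$, so $M^*f=M_0^*f$. Hence $\is{Pg}{M_0^*f}=\is{PMg}{f}$ for $g\in\dz M$. This gives $Pg\in\dz{M_0}$ and $MPg=PMg$.
\end{proof}

\subsection{Positive functionals}
A linear functional $L$ on $\aca$ is \emph{positive} if $L(|f|^2)\ge0$ for all $f\in\aca$, that is, if the sequence $L(z^m\bar z^n)$ is positive definite. A \emph{representing measure} of $L$ is a positive Borel measure $\mu$ on $\cbb$ such that $L(f)=\int f\D\mu$ for $f\in\aca$. We call $L$ \emph{ultradeterminate} if it has a representing measure $\mu$ for which $\aca$ is dense in $L^2((1+|z|^2)\mu)$. In that case $\mu$ is the only representing measure (see \cite{fug} or \cite[Section 3]{ps}).

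Throughout, $L$ is a positive functional with $L(1)>0$. The increasing seminorms
\[
\|f\|_m=L\big((1+|z|^2)^m|f|^2\big)^{1/2},\qquad m=0,1,2,\ldots,
\]
define the \emph{graph topology} on $\aca$. We write $\|\cdot\|$ for $\|\cdot\|_0$. Each $\|f\|_m$ depends only on the function $|f|$, and
\begin{equation}\label{basic}
\|f\|_m^2=\sum_{j=0}^m\binom mj\|z^jf\|^2,\qquad \|zf\|_m=\|\bar zf\|_m\le\|f\|_{m+1}.
\end{equation}
Thus multiplication by a fixed member of $\aca$ is continuous in the graph topology. It follows that for $X,Y\subseteq\aca$, with closures taken in this topology,
\begin{equation}\label{prod}
1\in\overline X\ \text{ and }\ 1\in\overline Y\quad\Longrightarrow\quad 1\in\overline{\{fg\colon f\in X,\ g\in Y\}} .
\end{equation}
Indeed, the last closure contains $X$.

Let $\hh_L\subseteq\kk_L$ be the Hilbert space completions of $\pp$ and $\aca$, modulo null vectors, for the product $\is fg=L(f\bar g)$. Multiplication by $z$ on $\pp$ is closable in $\hh_L$, because $\is{zp}{q}=\is{p}{\bar zq}$. We denote its closure by $S_L$. If $\mu$ represents $L$, then $\hh_L$ is the closure $P^2(\mu)$ of $\pp$ in $L^2(\mu)$, and $S_L$ is subnormal.

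Given an operator $S$ and a nonzero $e\in\bigcap_n\dz{S^n}$, define $L_e$ by $L_e(z^m\bar z^n)=\is{S^me}{S^ne}$. For $f_k=p_k(S)e$ the Halmos--Bram sum equals $L_e(|\sum_k\bar z^kp_k|^2)$. So the Halmos--Bram condition holds on $\pp(S)e$ if and only if $L_e$ is positive. If, in addition, $S$ is cyclic with cyclic vector $e$, then its closure $\bar S$ is unitarily equivalent to $S_{L_e}$.

\subsection{Kernels}
For $\lambda\in\cbb$ and $r>0$ put
\[
K_m(\lambda)=\sup\{|p(\lambda)|^2\colon p\in\pp,\ \|p\|_m\le1\},\qquad K_m^*(r)=\sup_{D_r}K_m .
\]
These functions take values in $[\|1\|_m^{-2},\infty]$. We write $K=K_0$ and $K^*=K_0^*$. If $\|\cdot\|$ is a norm on $\pp$, this agrees with the notation of the Introduction. A functional on $\pp$ that vanishes on $(z-\lambda)\pp$ is a multiple of evaluation at $\lambda$. Therefore
\begin{equation}\label{eig}
K(\lambda)<\infty\iff(z-\lambda)\pp\text{ is not dense in }\hh_L\iff\bar\lambda\in\sigma_{\mathrm p}(S_L^*).
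\end{equation}
We call $L$ \emph{entire} if $K$ is locally bounded on $\cbb$. For a straight line $\varGamma\subset\cbb$ we set
\[
J_\varGamma(K_m)=\int_\varGamma\frac{\log^+K_m(\lambda)}{1+|\lambda|^2}\,|\mathrm d\lambda| .
\]
We say that $L$ satisfies the \emph{Riesz condition} if $J_\varGamma(K)=\infty$ for every line $\varGamma$. The following two lemmas are classical in substance (cf.\ \cite{rie}).

\begin{lem}\label{type}
If $J_\varGamma(K_m)<\infty$ for some line $\varGamma$, then $K_m$ is locally bounded and $\log K_m^*(r)=o(r)$ as $r\to\infty$.
\end{lem}
\begin{proof}
After a rigid motion, $\varGamma=\rbb$. Let $u=\log^+K_m$ and $\|p\|_m\le1$. The Poisson inequality for polynomials gives
\[
\log^+|p(w)|^2\le\frac1\pi\int_\rbb\frac{|\im w|}{|w-t|^2}\,u(t)\D t,\qquad w\notin\rbb .
\]
Considering $|t|\le4r$ and $|t|>4r$ separately, we see that the integral of $|\im w|\,|w-t|^{-2}$ over $w\in D_{2r}$ is at most $Cr^3/(r^2+t^2)$. By the sub-mean value property,
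\[
\log^+M_r(p)^2\le Cr\int_\rbb\frac{u(t)}{r^2+t^2}\D t .
\]
The last integral is finite and tends to $0$ as $r\to\infty$.
\end{proof}

\begin{lem}\label{carl}
Carleman's condition $\sum_{n\ge1}\|z^n\|^{-1/n}=\infty$ implies the Riesz condition.
\end{lem}
\begin{proof}
Put $\beta_n=\|z^n\|^{1/n}$ and suppose that $J_\varGamma(K)<\infty$. We have $|\lambda|^{2n}\le K(\lambda)\beta_n^{2n}$, and $K$ is finite by Lemma \ref{type}. So $\beta_n>0$ and $\beta_n\to\infty$. The same inequality shows that $\log^+K(\lambda)$ is at least the number of $n\ge1$ with $3\beta_n\le|\lambda|$. Integrating over $\varGamma$, we get $\sum_n1/\beta_n<\infty$.
\end{proof}

\section{A General Setting for Existence and Uniqueness}
In this section we study the condition
\begin{equation}\tag{I}\label{I}
1\text{ lies in the closure of }(y+i)\aca\text{ in the graph topology.}
\end{equation}

\subsection{Existence}
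The next lemma is a case of Marshall's localization results \cite{mar}. We give a short proof by Fej\'er means, a device taken from \cite{dri}. It uses two classical theorems. A functional that is nonnegative on all nonnegative members of $\aca$ has a representing measure \cite{hav}. A matrix polynomial $T(x)$ that is positive semidefinite for all real $x$ equals $B(x)^*B(x)$ for some matrix polynomial $B$ \cite{rr}.

\begin{lem}\label{exist}
If \eqref{I} holds, then $L$ has a representing measure.
\end{lem}
\begin{proof}
Let $F\in\aca$ be nonnegative, of degree at most $2d$ in $y$. Put $w=(y-i)/(y+i)$. The functions $(1+y^2)^dw^j$, $|j|\le d$, form a basis of the polynomials in $y$ of degree at most $2d$. Hence
\[
F=(1+y^2)^d\sum_{|j|\le d}G_j(x)w^j,\qquad G_j\in\cbb[x],
\]
and the sum is nonnegative for $(x,w)\in\rbb\times\tbb$. For $n\ge d$ let $F_n\in\aca$ be obtained from this formula by multiplying $G_j$ by $1-|j|/(n+1)$. Then $L(F_n)\to L(F)$.

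Set $G_j=0$ for $|j|>d$. The Toeplitz matrix $T(x)=[G_{j-k}(x)]_{j,k=0}^n$ is positive semidefinite for real $x$, so $T=B^*B$. With $\xi=(w^{-k})_{k=0}^n$ we have
\[
(n+1)F_n=(1+y^2)^d\is{T(x)\xi}{\xi}=(1+y^2)^d\,|B(x)\xi|^2 .
\]
The entries of $(y-i)^n\xi$ are polynomials. So $(1+y^2)^nF_n$ is a sum of terms $|g|^2$ with $g\in\aca$, and thus $L(F_n|f|^2)\ge0$ for all $f\in(y+i)^n\aca$. By \eqref{I} and \eqref{prod}, $1$ lies in the closure of $(y+i)^n\aca$. Since $f\mapsto\is{F_nf}{f}$ is continuous in the graph topology, $L(F_n)\ge0$. Therefore $L(F)\ge0$.
\end{proof}

\subsection{Uniqueness}
Under \eqref{I}, indeterminacy can occur only in the horizontal direction, and there it is detected by $K_1$.

\begin{lem}\label{uniq}
If \eqref{I} holds and $L$ is not ultradeterminate, then $J_\varGamma(K_1)<\infty$ for some horizontal line $\varGamma$.
\end{lem}
\begin{proof}
Let $\mu$ be a representing measure, let $\mu'=(1+|z|^2)\mu$, and let $\mathcal M$ be the closure of $\aca$ in $L^2(\mu')$. If $(y+i)f_n\to1$ in the graph topology and $f\in\aca$, then $f_nf\to f/(y+i)$ in $L^2(\mu')$. As $\mathcal M$ is closed under complex conjugation, it is invariant under multiplication by both $(y\pm i)^{-1}$. Hence it is invariant under multiplication by $\phi(y)$ for every bounded Borel function $\phi$.

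Take a real nonzero $g\perp\mathcal M$ and put $\nu=g\mu'$. This real measure annihilates $\phi(y)\aca$ for every such $\phi$. Choose $h>0$ such that $\nu$ does not vanish on the strip $|y|\le h$. The Fourier transform of its restriction to the strip is not identically zero. Since $\nu$ is real, there are $s\ge0$ and a bounded Borel $\psi$ vanishing off $[-h,h]$ with $\int\psi(y)\E^{-isx}\D\nu\ne0$.

Put $\phi(y)=\psi(y)\E^{-sy}$ and $\varPhi(t)=\int\phi(y)\E^{-itz}\D\nu$. Then $\varPhi$ is continuous, $\varPhi(t)=O(\E^{ht})$ for $t\ge0$, and $\varPhi(s)\ne0$. Consequently the function
\[
H(\lambda)=\int\frac{\phi(y)}{z-\lambda}\D\nu(z)=i\int_0^\infty\E^{it\lambda}\varPhi(t)\D t,\qquad\im\lambda>h,
\]
is holomorphic and not identically zero. It is bounded for $\im\lambda\ge h+1$. So $\log|H|$ is integrable against $(1+|\lambda|^2)^{-1}|\mathrm d\lambda|$ on the line $\varGamma=\{\im\lambda=h+1\}$.

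For $p\in\pp$ the quotient $(p(z)-p(\lambda))/(z-\lambda)$ belongs to $\aca$. Therefore
\[
|p(\lambda)H(\lambda)|=\Big|\int\frac{p(z)\phi(y)}{z-\lambda}\D\nu(z)\Big|\le C\|p\|_1,\qquad\lambda\in\varGamma .
\]
Thus $K_1\le C^2|H|^{-2}$ on $\varGamma$, which proves the lemma.
\end{proof}

\section{Towards the Riesz Criterion}
For nonzero $p\in\pp$ and $R>0$, let $Z_R(p)$ be the sum of $1/|a|$ over the zeros $a$ of $p$ with $|a|\ge R$, counted with multiplicity. Our argument splits according to whether the following condition holds:
\begin{equation}\tag{Z}\label{Z}
\begin{minipage}{60ex}
for every $R>0$, the constant $1$ lies in the closure of the set $\{p\in\pp\setminus\{0\}\colon Z_R(p)\ge1/R\}$ in the graph topology.
\end{minipage}
\end{equation}

\subsection{Reflection of zeros}
\begin{pro}\label{reflect}
If \eqref{Z} holds, then \eqref{I} holds after a suitable rotation of the plane.
\end{pro}
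\begin{proof}
Since $Z_R(pq)=Z_R(p)+Z_R(q)$, \eqref{Z} and \eqref{prod} provide $p_n\in\pp$ with $\|1-p_n\|_n\le1/n$ and $Z_n(p_n)\ge n^2$. Divide the plane into $n$ equal sectors. One of them contains zeros $a_1,\ldots,a_N$ of $p_n$, listed with multiplicity, such that $|a_k|\ge n$ and $\sum_k1/|a_k|\ge n$. Passing to a subsequence and rotating, we may assume that the chosen sectors shrink to the positive half-axis. Put
\[
h_k=2/|a_k|,\qquad\alpha_k=\arg a_k,\qquad\eta_n=\max_k(h_k+|\alpha_k|).
\]
Then $\eta_n\to0$ and $\sum_kh_k\ge2n$.

Fix $m$ and $n$, and write $p=p_n$. Define
\[
u_0=p,\qquad u_k=p\prod_{j=1}^k\frac{1-\bar z/\bar a_j}{1-z/a_j},\qquad k=1,\ldots,N .
\]
Each $u_k$ belongs to $\aca$ and $|u_k|=|p|$. Hence $\|u_k\|_l=\|p\|_l$ for all $l$. The identity $(1-z/a_k)u_k=(1-\bar z/\bar a_k)u_{k-1}$ can be written as
\begin{equation}\label{step}
u_k-u_{k-1}=t_ku_{k-1}+\frac z{a_k}(u_k-u_{k-1}),\qquad t_k=\frac z{a_k}-\frac{\bar z}{\bar a_k}.
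\end{equation}
By \eqref{basic}, this first gives $\|u_k-u_{k-1}\|_{m+1}\le2h_k\|p\|_{m+2}$. So the last term in the first equation of \eqref{step} has $\|\cdot\|_m$-seminorm at most $h_k^2\|p\|_{m+2}$. Moreover,
\[
t_k-ih_ky=\tfrac12h_k\big((\E^{-i\alpha_k}-1)z-(\E^{i\alpha_k}-1)\bar z\big),
\]
so $\|(t_k-ih_ky)u_{k-1}\|_m\le h_k|\alpha_k|\,\|p\|_{m+1}$. Altogether,
\begin{equation}\label{euler}
\|u_k-(1+ih_ky)u_{k-1}\|_m\le h_k\beta,\qquad\text{where }\beta=\eta_n\|p\|_{m+2}.
\end{equation}

Let $d(f)$ be the $\|\cdot\|_m$-distance from $f$ to $(y+i)\aca$. Since $1+ih_ky=1+h_k+ih_k(y+i)$, inequality \eqref{euler} yields $d(u_k)\ge(1+h_k)d(u_{k-1})-h_k\beta$. Equivalently,
\[
d(u_k)-\beta\ge(1+h_k)\big(d(u_{k-1})-\beta\big).
\]
Iterating, and using $d(u_N)\le\|p\|_m$ and $\prod_k(1+h_k)\ge2n$, we obtain
\[
d(p_n)\le\eta_n\|p_n\|_{m+2}+\frac{\|p_n\|_m}{2n}.
\]
Letting $n\to\infty$ gives $d(1)=0$. As $m$ was arbitrary, \eqref{I} holds.
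\end{proof}

\subsection{Polynomials with few zeros}
\begin{pro}\label{few}
If \eqref{Z} fails, then for some $m$ the function $K_m$ is locally bounded and $\int_1^\infty r^{-2}\log^+K_m^*(r)\D r<\infty$.
\end{pro}
\begin{proof}
There are $R$, $m$ and $\varepsilon>0$ such that $1-q\ne0$ and $Z_R(1-q)<1/R$ whenever $q\in\pp$ and $\|q\|_m<\varepsilon$. For such $q$ and $|\zeta|\le1$, the polynomial $1-\zeta q$ has no zero on the circle $|z|=R$. Hence $|q|<1$ on that circle, and so on $D_R$. In particular, all zeros of $1-\zeta q$ lie outside $D_R$.

Apply Jensen's formula to $1-\zeta q$ and average over $\zeta\in\tbb$. The mean of $\log|1-\zeta b|$ is $\log^+|b|$ for every $b\in\cbb$, so we get Cartan's identity
\[
\ell(r):=\frac1{2\pi}\int_0^{2\pi}\log^+|q(r\E^{it})|\D t=\int_\tbb\ \sum_{\zeta q(a)=1}\log^+\frac r{|a|}\ \frac{|\mathrm d\zeta|}{2\pi}.
\]
Since $\int_0^\infty r^{-2}\log^+(r/|a|)\D r=1/|a|$, it follows that $\int_0^\infty r^{-2}\ell(r)\D r\le1/R$. The Poisson inequality gives $\log^+M_r(q)\le3\ell(2r)$. Therefore
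\begin{equation}\label{one}
\int_0^\infty\frac{\log^+M_r(q)}{r^2}\D r\le\frac6R\qquad\text{if }\|q\|_m<\varepsilon .
\end{equation}
In particular $\log^+M_r(q)\le6r/R$, so $K_m$ is locally bounded.

It remains to move the supremum over $q$ inside the integral. For $k\ge1$ choose $q_k\in\pp$ and $\lambda_k\in D_{2^k}$ such that $\|q_k\|_m\le1$ and $|q_k(\lambda_k)|^2\ge K_m^*(2^k)/2$. Apply \eqref{one} to $q=\varepsilon\sum_{k=1}^n2^{-k}\zeta_kq_k$, where $\zeta_k\in\tbb$. This gives
\[
\sum_{k=1}^n2^{-k-1}\log|q(\lambda_k)|\le6/R .
\]
The mean of $\log|q(\lambda_k)|$ over $\zeta_k$ is at least $\log(\varepsilon2^{-k}|q_k(\lambda_k)|)$. Averaging over $\tbb^n$, we see that the partial sums of $\sum_k2^{-k}\log K_m^*(2^k)$ are bounded above. As $K_m^*$ is positive and nondecreasing, the assertion follows.
\end{proof}

\subsection{Removing the weight}
So far we have obtained bounds for $K_m$, whereas we need them for $K\ge K_m$. The two kernels can be very different. For example, an N-extremal measure on $\rbb$ with one atom removed is determinate, and yet its kernel $K_1$ is finite everywhere. We show that such a discrepancy forces $S_L$ to be normal.

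For $\lambda\in\cbb$ let $V_\lambda\colon\hh_L\to\kk_L$ be the partial isometry that maps $(z-\lambda)p$ to $(\bar z-\bar\lambda)p$ for $p\in\pp$ and vanishes on the orthogonal complement of $(z-\lambda)\pp$. Then
\begin{equation}\label{Vp}
V_\lambda p=p(\lambda)V_\lambda1+(\bar z-\bar\lambda)\frac{p(z)-p(\lambda)}{z-\lambda},\qquad p\in\pp .
\end{equation}
The map $\lambda\mapsto V_\lambda1$ is Borel. Indeed, enumerate the polynomials with Gaussian rational coefficients, and let $q_{n,\lambda}$ be the first one for which $\|1-(z-\lambda)q\|$ is within $1/n$ of its infimum. Then $V_\lambda1=\lim_n(\bar z-\bar\lambda)q_{n,\lambda}$. Hence, for $\varphi\in C_c^\infty(\cbb)$, the formula
\[
E(\varphi)f=\frac1\pi\int\db^2\varphi(\lambda)\,V_\lambda f\D A(\lambda),\qquad f\in\hh_L,
\]
defines an operator of norm at most $\pi^{-1}\int|\db^2\varphi|\D A$. Here $\db=\partial/\partial\bar\lambda$. This construction follows the idea of \cite{put1}.

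\begin{lem}\label{formula}
Let $p\in\pp$, $a\in\cbb$ and $\varphi\in C_c^\infty(\cbb)$. Then:
\begin{enumerate}
\item[(i)] $E(\varphi)p=\pi^{-1}\int\db^2\varphi(\lambda)\,p(\lambda)V_\lambda1\D A(\lambda)$;
\item[(ii)] if $\varphi=1$ near $a$, then
\[
\|p-E(\varphi)p\|\le\|(z-a)p\|\cdot\frac1\pi\int\frac{|\db^2\varphi(\lambda)|}{|\lambda-a|}\D A(\lambda);
\]
\item[(iii)] $\|p\|\le C_a\big(\|(z-a)p\|+\max_{|\lambda-a|\le1}|p(\lambda)|\big)$;
\item[(iv)] if $L$ is entire, then point evaluations identify $\hh_L$ with a Hilbert space of entire functions.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The last term in \eqref{Vp} is a polynomial in $\lambda$ and $\bar\lambda$ of degree at most one in $\bar\lambda$. It is therefore annihilated by $\db^2$.

(ii) We have $V_\lambda(z-a)p-(\lambda-a)V_\lambda p=(\bar z-\bar\lambda)p$. Multiply by $\db^2\varphi(\lambda)/(\pi(\lambda-a))$ and integrate. By integration by parts and the Cauchy--Pompeiu formula, the right-hand side becomes
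\[
\frac1\pi\int\frac{\db\varphi(\lambda)}{\lambda-a}\D A(\lambda)\cdot p=-p .
\]
Thus $p-E(\varphi)p=-\pi^{-1}\int(\lambda-a)^{-1}\db^2\varphi(\lambda)\,V_\lambda(z-a)p\D A(\lambda)$.

(iii) Combine (i) and (ii), with $\varphi$ supported in $\{|\lambda-a|\le1\}$.

(iv) If $p_n\to f$ in $\hh_L$, then $p_n$ converges locally uniformly to an entire function that depends only on $f$. Suppose this function is zero. By (i), $E(\varphi)f=0$ for all $\varphi$. Let $\varphi=1$ near $0$ and put $\varphi_R(\lambda)=\varphi(\lambda/R)$. The operators $E(\varphi_R)$ are uniformly bounded, and $\|p-E(\varphi_R)p\|\le CR^{-1}\|zp\|$ by (ii). So $f=\lim_{R\to\infty}E(\varphi_R)f=0$.
\end{proof}

\begin{pro}\label{weight}
Suppose that $K_m$ is locally bounded for some $m$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $K(\lambda)\le C(1+|\lambda|)^{2m}K_m(\lambda)$ for all $\lambda\in\cbb$;
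\item[(ii)] $S_L$ is normal and $L$ is ultradeterminate.
\end{enumerate}
\end{pro}
\begin{proof}
Apply Lemma \ref{formula}(iii) with $a=0$ to $q,zq,\ldots,z^{m-1}q$. By \eqref{basic}, we get $\|q\|_m\le C(\|z^mq\|+M_1(q))$ for $q\in\pp$. Write an arbitrary $p\in\pp$ as $t+z^mq$ with $\deg t<m$. The coefficients of $t$ are bounded by $M_1(p)$, so $\|t\|+M_1(q)\le CM_1(p)$. Hence $\|q\|_m\le C(\|p\|+M_1(p))$. Since $K_m$ is bounded below, we obtain
\begin{equation}\label{almost}
|p(\lambda)|\le C(1+|\lambda|)^mK_m(\lambda)^{1/2}\big(\|p\|+M_1(p)\big),\qquad\lambda\in\cbb .
\end{equation}
If $M_1(p)\le C\|p\|$ for all $p$, this is (i).

Otherwise there are $p_n\in\pp$ with $\|p_n\|\to0$ and $M_1(p_n)=1$. By \eqref{almost} and Montel's theorem, we may assume that $p_n$ converges locally uniformly to an entire function $g\not\equiv0$. We claim that every $a$ with $g(a)\ne0$ lies in the resolvent set of $S_L$.

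Take $\varphi$ equal to $1$ near $a$ and supported in a disc where $g$ has no zeros. Fix $p\in\pp$ and put $\psi=p\varphi/g$, so that $\db^2\psi=(p/g)\db^2\varphi$. By Lemma \ref{formula}(i), $E(\psi)p_n\to E(\varphi)p$. But $E(\psi)$ is bounded, so $E(\varphi)p=0$. Lemma \ref{formula}(ii) now gives $\|p\|\le C\|(z-a)p\|$ for all $p\in\pp$. Furthermore, the polynomials $p-p(a)p_n/p_n(a)$ belong to $(z-a)\pp$ and converge to $p$ in $\hh_L$. This proves the claim.

Thus the spectrum of $S_L$ is countable, and so is that of $T=(S_L-a)^{-1}$. Let $W$ be $V_a$ followed by the projection onto $\hh_L$. Then $(S_L-a)^*p=W(S_L-a)p$ for $p\in\pp$, whence $T=T^*W$. So $T^*=W^*T$ with $\|W\|\le1$, and $T$ is hyponormal. By Putnam's theorem \cite{pnm}, a bounded hyponormal operator whose spectrum has area zero is normal. Hence $S_L$ is normal.

By the spectral theorem, $S_L$ is multiplication by $z$ in $L^2(\mu)$, where $\mu$ is its spectral measure at the cyclic vector $1$. This measure represents $L$. Since $\pp$ is a core of $S_L$, it is dense in $L^2((1+|z|^2)\mu)$. So (ii) holds.
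\end{proof}

\section{Criteria for Subnormality}
\subsection{The complex moment problem}
We are now ready to prove the main result.

\begin{thm}\label{main}
Let $L$ be a positive functional on $\cbb[z,\bar z]$ with $L(1)>0$.
\begin{enumerate}
\item[(i)] If $\int_1^\infty r^{-2}\log^+K^*(r)\D r=\infty$, then $L$ has a representing measure.
\item[(ii)] If $J_\varGamma(K)=\infty$ for every line $\varGamma$, then $L$ is ultradeterminate. In particular, it has exactly one representing measure.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that \eqref{Z} fails. By Propositions \ref{few} and \ref{weight}, either $L$ is ultradeterminate or $\int_1^\infty r^{-2}\log^+K^*(r)\D r<\infty$. In the first case both conclusions hold. In the second case $J_\varGamma(K)<\infty$ for every $\varGamma$, so neither hypothesis holds.

Now suppose that \eqref{Z} holds. The theorem is invariant under rotations, so by Proposition \ref{reflect} we may assume \eqref{I}. Lemma \ref{exist} gives a representing measure, which proves (i). If $L$ is not ultradeterminate, then $J_\varGamma(K_1)<\infty$ for some $\varGamma$ by Lemma \ref{uniq}, and $K_1$ is locally bounded by Lemma \ref{type}. Alternative (i) of Proposition \ref{weight} must then hold with $m=1$. Hence $J_\varGamma(K)<\infty$, which proves (ii).
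\end{proof}

\begin{cor}\label{tests}
Each of the following conditions implies that the positive functional $L$ satisfies the Riesz condition, and hence is ultradeterminate:
\begin{enumerate}
\item[(a)] $K(\lambda)=\infty$ for at least one $\lambda\in\cbb$;
\item[(b)] $\limsup_{r\to\infty}r^{-1}\log K^*(r)>0$;
\item[(c)] $\sum_{n\ge1}L(|z|^{2n})^{-1/(2n)}=\infty$;
\item[(d)] the least eigenvalue of $[L(z^j\bar z^k)]_{j,k=0}^n$ tends to $0$ as $n\to\infty$;
\item[(e)] the approximate point spectrum of $S_L$ is nonempty.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose the Riesz condition fails. Lemmas \ref{type} and \ref{carl} exclude (a), (b) and (c), and show that $L$ is entire. For $p=\sum_jc_jz^j$ we then have $\sum_j|c_j|^2\le M_1(p)^2\le K^*(1)\|p\|^2$, which excludes (d). Finally, let $p_n\in\pp$ and $\|(z-a)p_n\|\to0$. Then $p_n\to0$ uniformly on the circle $|\lambda-a|=1$, and so $\|p_n\|\to0$ by Lemma \ref{formula}(iii). Since $\pp$ is a core of $S_L$, this excludes (e).
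\end{proof}

For measures on $\rbb$, (a) is Hamburger's criterion and (d) is that of Berg, Chen and Ismail \cite{bci}. Case (c) is known \cite{nus,ss1}.

\subsection{Normal extensions}
A nonzero vector $f\in\bigcap_n\dz{S^n}$ will be called a \emph{Riesz vector} of $S$ if $L_f$ is positive and satisfies the Riesz condition. Under the Halmos--Bram condition, every nonzero quasi-analytic vector is a Riesz vector by Lemma \ref{carl}. The converse is false, because there are determinate measures on $\rbb$ that violate Carleman's condition.

\begin{thm}\label{vectors}
Let $S$ be a densely defined operator that leaves $\dz S$ invariant and satisfies the Halmos--Bram condition on it. Suppose that $\dz S=\lin\bigcup_{n\ge0}S^n(\mathcal X)$ for some set $\mathcal X$ of Riesz vectors. Then $S$ is subnormal and its minimal normal extension is unique.
\end{thm}
\begin{proof}
The formula $\is{\bar z^k\otimes f}{\bar z^j\otimes g}=\is{S^jf}{S^kg}$ defines a semi-inner product on $\cbb[\bar z]\otimes\dz S$. The operators $1\otimes S$ and $\bar z\otimes1$ commute and are formally adjoint to each other. So the first of them induces, in the completion $\kk$, a closed formally normal operator $N$ that extends $S$.

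For $f\in\mathcal X$ let $\kk_f$ be the closed span of the vectors $\bar z^k\otimes S^jf$. By Theorem \ref{main}(ii), $L_f$ is ultradeterminate, with representing measure $\mu_f$ say. Therefore $\kk_f$ can be identified with $L^2(\mu_f)$, and $N$ extends the normal operator of multiplication by $z$ in that space. By Lemma \ref{reduce}, $\kk_f$ reduces $N$. Hence the bounded operators $(I+N^*N)^{-1}$ and $(I+NN^*)^{-1}$ agree on $\kk_f$. The spaces $\kk_f$ span a dense subspace of $\kk$, so $N$ is normal.

If $M$ is any normal extension of $S$, then the isometry $\bar z^k\otimes f\mapsto M^{*k}f$ identifies $N$ with a restriction of $M$. By Lemma \ref{reduce}, $\kk$ reduces $M$. So $M=N$ if $M$ is minimal.
\end{proof}

\begin{thm}\label{cyclic}
Let $S$ be a cyclic operator with cyclic vector $e$, satisfying the Halmos--Bram condition on $\pp(S)e$, and let $K$ be the kernel of $L_e$. Then $S$ is subnormal and has a unique minimal normal extension, unless both of the following hold:
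\begin{enumerate}
\item[(i)] $\bar S$ is unitarily equivalent to the closure of multiplication by $z$ on $\pp$ in a Hilbert space of entire functions, with $\log K^*(r)=o(r)$ and $J_\varGamma(K)<\infty$ for some line $\varGamma$;
\item[(ii)] $\sigma_{\mathrm p}(S^*)=\cbb$, and $S$ has empty approximate point spectrum.
\end{enumerate}
If $S$ is not subnormal, then moreover $\int_1^\infty r^{-2}\log^+K^*(r)\D r<\infty$.
\end{thm}
\begin{proof}
If $e$ is a Riesz vector, apply Theorem \ref{vectors} to $S|_{\pp(S)e}$, which has the same normal extensions as $S$. If it is not, then (i) follows from Lemmas \ref{type} and \ref{formula}(iv), and (ii) follows from \eqref{eig} and Corollary \ref{tests}. The last assertion is Theorem \ref{main}(i).
\end{proof}

\subsection{Sharpness}
Suppose that $\omega\ge0$ is nondecreasing and $\int_1^\infty r^{-2}\omega(r)\D r=\infty$. By Theorem \ref{main}, the inequality $\log K(\lambda)\ge\omega(|\lambda|)-C$ then guarantees existence and uniqueness. For any other nondecreasing $\omega$ it guarantees neither.

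\begin{pro}\label{sharp}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be a nondecreasing function with $\int_1^\infty r^{-2}\omega(r)\D r<\infty$. There are a positive functional with no representing measure and a positive functional with more than one, both satisfying $\log K(\lambda)\ge\omega(|\lambda|)-C$ on $\cbb$.
\end{pro}
\begin{proof}
Choose $t_j\nearrow\infty$ so fast that $\varOmega(t)=\sqrt t+\sum_{j\colon t_j\le t}\omega(jt)$ satisfies $\int_1^\infty t^{-2}\varOmega(t)\D t<\infty$. Next choose numbers $b_k\ge1$ with $\sum_k1/b_k<\infty$ whose counting function is at least $2\varOmega(t)$ for $t\ge1$. Put
\[
W(t)=\prod_k(1+t^2/b_k^2)=\sum_{n\ge0}c_nt^{2n}.
\]
Then $c_n>0$ and $\int_0^\infty t^{-2}\log W(t)\D t=\pi\sum_k1/b_k<\infty$. Also, for every fixed $j$, we have $\log W(r/j)\ge\omega(r)$ for large $r$. Since $K(\lambda)\ge|\lambda|^{2n}/L(|z|^{2n})$, the required bound holds for every positive $L$ such that, for some $R$,
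\begin{equation}\label{growth}
L(|z|^{2n})\le C(2R^2)^n/c_n,\qquad n\ge0 .
\end{equation}
Indeed, \eqref{growth} gives $K(\lambda)\ge W(|\lambda|/2R)/(2C)$.

Let $\tau=\mathrm dt/((1+t^2)W(t))$ on $\rbb$, so that $\int t^{2n}\D\tau\le\pi/c_n$. By Krein's theorem $\tau$ is indeterminate, and hence its kernel is locally bounded (see \cite{akh}). The measure $\mu=\tau\otimes\tau$ is therefore indeterminate, and it satisfies \eqref{growth} with $R=1$. This is the second example. Note also that each coefficient of $f\in\cbb[x,y]$ is a bounded functional for the norm of $L^2(\mu)$, being a tensor product of two bounded functionals.

By \cite{bcj,sch}, there are a positive functional $L_0$ and a nonnegative $F\in\aca$ with $L_0(F)<0$. Adding a small multiple of a Gaussian measure, we may assume that $L_0(|f|^2)>0$ for $f\ne0$. Let $\deg F\le2d$. Define $\varLambda$ to agree with $L_0$ on monomials of degree at most $2d$ and to vanish on all others. For $R\ge1$ put
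\[
L(f)=\varLambda(f)+R^{-2d-1}\int f(Rz)\D\mu(z).
\]
This functional satisfies \eqref{growth}, and $L(F)<0$ for large $R$. Given $f\in\aca$, let $\alpha$ and $\beta$ be the Euclidean norms of its coefficients of degrees in $[0,d]$ and in $(d,2d]$, respectively. Then
\[
\varLambda(|f|^2)\ge c\alpha^2-C\alpha\beta\ge-C'\beta^2,\qquad\int|f(Rz)|^2\D\mu\ge cR^{2d+2}\beta^2,
\]
with constants independent of $R$. So $L$ is positive for large $R$, and it has no representing measure.
\end{proof}

\begin{rem}\label{limits}
For measures on $\rbb$ the Riesz condition is equivalent to determinacy \cite{rie}. In the plane it is not necessary, since there are determinate measures that are not ultradeterminate \cite{bt}.

Cyclicity cannot be dropped from Theorem \ref{cyclic}. The operator $-\mathrm d^2/\mathrm dt^2$ on $C_c^\infty(0,\infty)$ has many selfadjoint extensions, although $1$ is not an eigenvalue of its adjoint.

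Finally, let $f$ be a basic vector of a subnormal weighted shift $S$ on a directed tree, lying in the domains of all powers of $S$. The vectors $S^nf$ are orthogonal, so $K(\lambda)=\sum_n|\lambda|^{2n}/\|S^nf\|^2$. By the Denjoy--Carleman--Ostrowski theorem, the Riesz condition then reduces to quasi-analyticity, the hypothesis of \cite[Section 5.4]{bjjs}. Our gain concerns vectors without this rotational symmetry.
\end{rem}

\section{The Structure of Cyclic Subnormal Operators}
Throughout this section $\mu$ is a nonzero positive measure on $\cbb$ with finite moments, and $L$ is its moment functional. We write $S_\mu=S_L$. The domain $\qq$ of $S_\mu$ is the closure of $\pp$ in $L^2((1+|z|^2)\mu)$. Let $U(\mu)$ be the largest open set on which $K$ is locally bounded. By the maximum principle, $U(\mu)$ contains the inside of every Jordan curve lying in it. Each $f\in P^2(\mu)$ defines by evaluation a holomorphic function $\hat f$ on $U(\mu)$, and $f=\hat f$ a.e.\ $[\mu]$ there.

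\subsection{Localization}
We use Thomson's theorem in the following form (see \cite{tho} and \cite[Chapter VIII]{con}).

\begin{thm}[Thomson]\label{thomson}
Let $\sigma$ be a finite positive measure with compact support and let $G=U(\sigma)$. There is a Borel set $B$ such that
\[
P^2(\sigma)=L^2(\sigma|_{\cbb\setminus B})\oplus P^2(\sigma|_B),
\]
and the first summand is the kernel of $f\mapsto\hat f$. This map restricts to an isometric algebra isomorphism and weak$^*$ homeomorphism of $P^2(\sigma|_B)\cap L^\infty(\sigma)$ onto $H^\infty(G)$. The element corresponding to the characteristic function of a component of $G$ vanishes off the closure of that component.
\end{thm}

The next lemma shows that, once $\mu$ is suitably enlarged, membership in $\qq$ can be checked on bounded discs. It uses the Vitushkin localization of annihilating measures.

\begin{lem}\label{local}
There is a locally finite measure $\sigma\ge\mu$ whose restrictions $\sigma_R=\sigma|_{D_R}$, $R=1,2,\ldots$, have the following properties:
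\begin{enumerate}
\item[(i)] $\int|p|^2\D\sigma_R\le C_R\|p\|^2$ for $p\in\pp$;
\item[(ii)] a Borel function of polynomial growth that belongs to $P^2(\sigma_R)$ for every $R$ belongs to $\qq$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g_1,g_2,\ldots$ be an orthonormal basis, possibly finite or empty, of the orthogonal complement of $\qq$ in $L^2((1+|z|^2)\mu)$. The measures $\nu_n=\bar g_n(1+|z|^2)\mu$ have finite moments and annihilate $\pp$. So the Cauchy transform $\cc\nu(\lambda)=\int(z-\lambda)^{-1}\D\nu(z)$ satisfies
\begin{equation}\label{cauchy}
p\,\cc\nu_n=\cc(p\nu_n)\quad\text{a.e.\ }[A],\qquad p\in\pp .
\end{equation}
Put $\kappa(z,\lambda)=(1+|z|)/|z-\lambda|$, and note that $\sup_z\int_{D_R}\kappa(z,\lambda)\D A(\lambda)<\infty$. Thus the positive function
\[
w_n(\lambda)=\int\kappa(z,\lambda)|g_n(z)|^2(1+|z|^2)\D\mu(z)
\]
is locally integrable. By \eqref{cauchy} and the Cauchy--Schwarz inequality,
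\[
|p(\lambda)\cc\nu_n(\lambda)|^2\le w_n(\lambda)\int\kappa(z,\lambda)|p(z)|^2\D\mu(z).
\]
Hence $\sigma=\mu+\sum_n2^{-n}w_n^{-1}|\cc\nu_n|^2A$ satisfies (i).

Let $\varphi$ be smooth, supported in $D_1$ and equal to $1$ on $D_{1/2}$, and put $\varphi_R(z)=\varphi(z/R)$. For $f\in\pp$, the Cauchy--Pompeiu formula gives
\begin{equation}\label{vit}
\int\varphi_Rf\D\nu_n=\frac1\pi\int f\,\db\varphi_R\,\cc\nu_n\D A .
\end{equation}
Both sides are continuous in the norm of $L^2(\sigma_R)$; for the right-hand side use the local integrability of $w_n$. So \eqref{vit} holds for every $f$ as in (ii).

Let $|f|\le C(1+|z|)^k$. By \eqref{cauchy}, $\cc\nu_n=\lambda^{-k-1}\cc(z^{k+1}\nu_n)$. Moreover, $\int_{D_R}|\cc\nu|\D A\le2\pi R\,|\nu|(\cbb)$ for every finite measure $\nu$, and $\db\varphi_R$ is $O(1/R)$ and vanishes on $D_{R/2}$. So the right-hand side of \eqref{vit} is $O(1/R)$. Letting $R\to\infty$, we get $\int f\D\nu_n=0$ for all $n$. Thus $f\in\qq$.
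\end{proof}

\subsection{The decomposition}
\begin{thm}\label{structure}
Suppose that $U=U(\mu)\ne\cbb$, and let $U_1,U_2,\ldots$ be the components of $U$, if any. They are simply connected, and there is a Borel partition $\varDelta_0,\varDelta_1,\ldots$ of $\cbb$ with $U_j\subseteq\varDelta_j\subseteq\overline{U_j}$ for $j\ge1$ such that, with $\mu_j=\mu|_{\varDelta_j}$:
\begin{enumerate}
\item[(i)] $P^2(\mu)=L^2(\mu_0)\oplus\bigoplus_{j\ge1}P^2(\mu_j)$, this decomposition reduces $S_\mu$, and $\dz{S_\mu}=\{f\in P^2(\mu)\colon zf\in L^2(\mu)\}$;
\item[(ii)] $K(a)<\infty$ if and only if $a\in U$ or $\mu(\{a\})>0$;
\item[(iii)] for $j\ge1$, the map $f\mapsto\hat f|_{U_j}$ is injective on $P^2(\mu_j)$ and carries $P^2(\mu_j)\cap L^\infty(\mu)$ isometrically onto $H^\infty(U_j)$.
\end{enumerate}
\end{thm}
\begin{proof}
The proof has four steps.

\textsc{Step 1.} \emph{The partition.} Apply Theorem \ref{thomson} to the measures $\sigma_R$ of Lemma \ref{local}, obtaining sets $G_R,B_R\subseteq D_R$. The sets $G_R$ increase, and $G=\bigcup_RG_R$ is contained in $U$ by Lemma \ref{local}(i). The set $G$ contains the inside of every Jordan curve lying in it. So its components $G^j$, $j\ge1$, are simply connected and different from $\cbb$.

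Restriction maps $P^2(\sigma_{R+1})$ into $P^2(\sigma_R)$ and preserves evaluations on $G_R$. Applying this to the characteristic function of $\cbb\setminus B_{R+1}$, we get $B_R\subseteq B_{R+1}$ up to a null set. Put $\varDelta_0=\cbb\setminus\bigcup_RB_R$.

For $h\in H^\infty(G)$, the functions on $B_R$ that correspond to $h|_{G_R}$ agree on overlaps, by the injectivity in Theorem \ref{thomson}. They define a function $\tilde h\in L^\infty(\sigma)$, which we set equal to $0$ on $\varDelta_0$. The following properties hold because they hold for each $R$:
\begin{itemize}
\item $h\mapsto\tilde h$ is a contractive algebra homomorphism, and $\tilde h=h$ a.e.\ on $G$;
\item bounded pointwise convergence $h_n\to h$ implies weak$^*$ convergence $\tilde h_n\to\tilde h$;
\item $\widetilde{zh}=z\tilde h$ if both $h$ and $zh$ are bounded.
\end{itemize}

Let $f$ be either some $\tilde h$ or a bounded Borel function vanishing off $\varDelta_0$. Then $f\in P^2(\sigma_R)$ for every $R$. By Lemma \ref{local}(ii), $f\pp\subseteq\qq$. So multiplication by $f$ leaves $\qq$ and $P^2(\mu)$ invariant.

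In particular, for $h=\chi_{G^j}$ we get $\tilde h=\chi_{\varDelta_j}$ for some Borel set $\varDelta_j$. By weak$^*$ continuity and Theorem \ref{thomson}, after changes on null sets, the sets $\varDelta_j$, $j\ge0$, partition $\cbb$ and $G^j\subseteq\varDelta_j\subseteq\overline{G^j}$ for $j\ge1$. We obtain the decomposition in (i). It reduces $S_\mu$, and the part of $S_\mu$ in $L^2(\mu_0)$ is the normal operator of multiplication by $z$.

\textsc{Step 2.} \emph{The domain.} Fix $j\ge1$ and $a\notin G^j$. Let $\psi$ map the unit disc conformally onto $G^j$. The function $F=\psi-a$ is univalent and has no zeros, so it is outer \cite[Theorem 3.17]{dur}. Define $v_n\in H^\infty(G)$ to vanish off $G^j$, with $v_n\circ\psi$ equal to the outer function that is positive at $0$ and has boundary modulus $\min(1,n|F|,n/|F|)$. Then $|v_n|\le1$, $v_n\to\chi_{G^j}$ pointwise, and both $(z-a)v_n$ and $v_n/(z-a)$ are bounded.

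As $z\tilde v_n$ is bounded, multiplication by $\tilde v_n$ maps $P^2(\mu)$ into $\qq$. If $f\in P^2(\mu_j)$ and $zf\in L^2(\mu)$, then $\tilde v_nf\to f$ weakly in $L^2((1+|z|^2)\mu)$. So $f\in\qq$. Summing over $j$ completes the proof of (i).

\textsc{Step 3.} \emph{Point evaluations.} Let $\mathcal R_a$ be the closure of the range of $S_\mu-a$. If $a\notin G^j$ and $p\in\pp$, then $p\tilde v_n=(z-a)p\tilde h_n$, where $h_n=v_n/(z-a)$, and $p\tilde h_n\in\qq$. Passing to the weak limit, we get
\begin{equation}\label{range}
P^2(\mu_j)\subseteq\mathcal R_a,\qquad a\notin G^j .
\end{equation}
Also $L^2(\mu_0)\subseteq\mathcal R_a$ if $\mu_0(\{a\})=0$. By \eqref{eig}, $K(a)=\infty$ whenever $a\notin G$ and $a$ is not an atom of $\mu$.

Each $a\in U$ is the centre of a circle in $U$ that contains no atoms. This circle lies in $G$, and hence so does $a$. Thus $G=U$, and we may label the components so that $G^j=U_j$. Since $K$ is finite at atoms, (ii) follows.

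\textsc{Step 4.} \emph{Proof of} (iii). For $a\in U_j$, evaluation at $a$ annihilates $\mathcal R_a$. By Step 3 it annihilates every summand in (i) other than $P^2(\mu_j)$, so it takes the value $1$ at $\chi_{\varDelta_j}$. If $h\in H^\infty(U)$ vanishes off $U_j$, then $h=h(a)\chi_{U_j}+(z-a)h_1$ with $h_1\in H^\infty(U)$. Therefore the value of $\tilde h$ at $a$ is $h(a)$.

Let $f\in P^2(\mu_j)$ and $\hat f=0$ on $U_j$. By \eqref{range}, $\hat f=0$ on all of $U$. Take $p_n\to f$ in $L^2(\mu)$. By Lemma \ref{local}(i), $p_n$ converges in $L^2(\sigma_R)$ to an element whose evaluations on $G_R$ vanish. That element vanishes on $B_R$, by Theorem \ref{thomson}. So $f=0$ a.e.\ $[\mu]$ on every $B_R$, and hence $f=0$.

Finally, let $f\in P^2(\mu_j)$ be bounded. By (i) and induction on the degree, $pf\in P^2(\mu)$ and $\widehat{pf}=p\hat f$ for all $p\in\pp$. So $|p(a)\hat f(a)|\le K(a)^{1/2}\|f\|_\infty\|p\|$ for $a\in U$. Taking the supremum over $\|p\|\le1$ gives $|\hat f(a)|\le\|f\|_\infty$. Thus $h=\hat f$ is bounded, $f=\tilde h$ by injectivity, and $\|f\|_\infty=\|h\|_\infty$.
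\end{proof}

Together with the main theorem, this gives a planar form of the classical alternative between the limit circle and limit point cases.

\begin{cor}
Let $S$ be a cyclic operator with cyclic vector $e$, satisfying the Halmos--Bram condition on $\pp(S)e$. Exactly one of the following holds:
\begin{enumerate}
\item[(i)] $\sigma_{\mathrm p}(S^*)=\cbb$ and $L_e$ is entire;
\item[(ii)] $\cbb\setminus\sigma_{\mathrm p}(S^*)$ is uncountable, $S$ has a unique minimal normal extension, and $\bar S$ is unitarily equivalent to an operator $S_\mu$ as described in Theorem \ref{structure}.
\end{enumerate}
In particular, either $\bar S$ is normal or $\sigma_{\mathrm p}(S^*)$ has nonempty interior.
\end{cor}
\begin{proof}
If $L_e$ is entire, (i) follows from \eqref{eig}. Otherwise $e$ is a Riesz vector by Lemma \ref{type}, so Theorems \ref{main}, \ref{vectors} and \ref{structure} apply. The set $\cbb\setminus U$ meets every sufficiently large circle centred at $0$, so it is uncountable. Now (ii) follows from \eqref{eig} and Theorem \ref{structure}(ii). If $U$ is empty, then $\bar S$ is normal by Theorem \ref{structure}(i).
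\end{proof}

\end{document}
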